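\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rNI}{\rho^\ast_{\mathrm{NI}}}
\newcommand{\rI}{\rho^\ast_{\mathrm{I}}}
\allowdisplaybreaks

\title{Sharp Separation Rates for Locally Private Two-Sample Testing\\ at All Alphabet Sizes and Error Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax separation radii of two-sample testing under local differential privacy, jointly in the sample sizes, the privacy levels $\varepsilon_1,\varepsilon_2\le1$, the alphabet size and the error probabilities $\alpha,\beta$. The results cover multinomial distributions and Sobolev densities, non-interactive and interactive mechanisms, and every $L_p$-separation with $p\in[1,2]$. They close all gaps in the two minimax theorems of Kent, Berrett and Yu, and the interactive results extend to $p>2$. With effective sample size $N$ and fixed errors, the non-interactive $L_2$-radius on $d\ge N^{2/3}$ symbols is $N^{-1/3}\log^{1/6}(ed/N^{2/3})$, in place of the known upper bound $d^{1/4}N^{-1/2}$. Under interactivity the two errors have different costs: detecting $L_1$-separation $\rho$ requires, and is possible with, $N\rho^2$ of order $d\log(1/\beta)+d\log^{1/2}(1/\alpha)+\log(1/\alpha)$. For equal privacy levels, all rates are attained by permutation tests.
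\end{abstract}

\section{Introduction}
\subsection{Background}

Under local differential privacy (LDP), each individual randomises their observation before releasing it \citep{Warner,DJW}. The cost of this constraint for testing a discrete distribution is well understood under $L_1$-separation at fixed error probabilities. The optimal goodness-of-fit rates are known for non-interactive mechanisms \citep{ACT,ACFST} and for sequentially interactive ones \citep{AJM,BB,ACLST}. \citet{CS} obtain the corresponding two-sample results, allowing different privacy levels in the two samples. Smooth densities are treated by \citet{LLL}, \citet{DBB} and \citet{BRS}.

The works closest to ours are \citet{MKK}, who construct non-interactive permutation tests for $L_2$-separation, and \citet{KBY}, who also consider interactive mechanisms and all $p\in[1,2]$. Write $N$ for the smaller sample size multiplied by $\varepsilon^2$. For distributions on $d$ symbols and fixed errors, Theorem~5 of \citet{KBY} bounds the non-interactive radius by
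\begin{equation}\label{eq:old}
\frac{d^{1/p-1/4}}{N^{1/2}}\wedge\frac{d^{1/p-1}}{\log^{1/2}d}\ \lesssim\ \rNI\ \lesssim\ \frac{d^{1/p-1/4}}{N^{1/2}}.
\end{equation}
For $p>1$ and large $d$ the two sides differ polynomially, which they point out as an open problem. Their interactive bounds have a similar gap for $p\in(1,2)$. For Sobolev densities, their Theorem~6 leaves factors logarithmic in the sample sizes. In both theorems the upper bounds grow poly-logarithmically as the type-I and type-II errors decrease, whereas the lower bounds do not depend on these errors. Without privacy, the optimal dependence on a common error probability was found by \citet{DGKPP}.

\subsection{Contributions}

We find the order of each of these radii in all parameters simultaneously. For sample sizes $n_1,n_2$, privacy levels $\varepsilon_1,\varepsilon_2$, type-I error $\alpha$ and type-II error $\beta$, put
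\begin{equation}\label{eq:NLK}
N=n_1\varepsilon_1^2\wedge n_2\varepsilon_2^2,\qquad L=\log\frac1\alpha+\log\frac1\beta,\qquad K=\Big(\log\frac1\alpha\Big)^{1/2}+\log\frac1\beta .
\end{equation}

\begin{enumerate}
\item For non-interactive tests of multinomials, neither side of \eqref{eq:old} is sharp when $p>1$ and $d$ is large. Beyond $d\asymp(N^2/L)^{1/3}$ the radius grows only as a power of $\log d$, and we identify that power (Section~\ref{sec:disc}).

\item For interactive tests, the alphabet size multiplies $K$ rather than $L$. A two-round procedure is optimal, and its advantage at small significance levels cannot be reproduced by shared randomness (Section~\ref{sec:disc}).

\item For Sobolev densities we obtain matching bounds with no logarithmic factors in $n_1$ or $n_2$. The interactive radius turns out to depend on $p$ when $\alpha$ is small. Binning the data at a single resolution is optimal for every smoothness (Section~\ref{sec:cont}).

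\item The non-interactive lower bounds use two general tools. One shows that a second-moment calculation controls the Kullback--Leibler divergence in both directions. The other adapts a sparse prior to a mechanism by exponential tilting (Section~\ref{sec:bounds}).
\end{enumerate}

Table~\ref{tab} collects the main cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lcc}
\hline\hline
Setting & Non-interactive & Interactive\\ \hline
Multinomial($d$), $L_1$ & $\big(\frac{dL}{N}\big)^{1/2}+\frac{d^{3/4}L^{1/4}}{N^{1/2}}$ & $\big(\frac{dK+L}{N}\big)^{1/2}$\\
Multinomial($d$), $L_2$ & $\big(\frac LN\big)^{1/2}+\Big\{\frac{(dL)^{1/4}}{N^{1/2}}\wedge\frac{(\ell L)^{1/6}}{N^{1/3}}\Big\}$ & $\big(\frac LN\big)^{1/2}$\\
Sobolev, $L_p$, $p\in[1,2]$ & $\big(\frac LN\big)^{\frac{s}{2s+d}}+\big(\frac{L}{N^2}\big)^{\frac{s}{4s+3d}}$ & $\big(\frac KN\big)^{\frac{s}{2s+d}}+\big(\frac LN\big)^{\frac{s+d/p-d/2}{2s+d}}$\\ \hline
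\end{tabular}
\caption{Orders of the minimax radii, each to be capped at one. Here $\ell=\log\{e+d(L/N^2)^{1/3}\}$. In the last row, $d$ is the dimension and $s$ the smoothness.}\label{tab}
\end{table}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $x\lesssim y$ if $x\le Cy$; the symbol $\asymp$ means that this holds in both directions. Constants are absolute, except in the continuous case, where they may depend on $r,s,d,p$. A random vector $\xi$ is $\SG(v)$ if $\E\exp\langle w,\xi-\E\xi\rangle\le\exp(v\|w\|_2^2/2)$ for all $w$. The projection of $\R$ onto $[-t,t]$ is $\Pi_t$. Distributions on $[d]$ are identified with vectors, $e_x$ is the point mass at $x$, and $U$ is the uniform distribution. We set $c_\varepsilon=(e^\varepsilon+1)/(e^\varepsilon-1)$.

Throughout, $\alpha,\beta>0$ and $\alpha+\beta\le1/2$. We abbreviate $a=\log(1/\alpha)$ and $b=\log(1/\beta)$. Then $a,b\ge\log2$, $\alpha\beta\le1/16$ and $L^{1/2}/2\le K\le2L$.

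\section{Problem Setup}
\subsection{Local Differential Privacy with Two Samples}

A channel $Q$ is $\varepsilon$-LDP if $Q(S\mid x)\le e^\varepsilon Q(S\mid x')$ for all inputs $x,x'$ and measurable $S$. We write $QP$ for its output law when the input has law $P$. There are $n_1$ users with observations from $P_X$ and $n_2$ users with observations from $P_Y$, all independent. Each user releases one private view, through an $\varepsilon_1$-LDP channel in the first sample and an $\varepsilon_2$-LDP channel in the second, where $\varepsilon_1,\varepsilon_2\in(0,1]$.

A mechanism is \emph{non-interactive} if all channels are fixed in advance, so that the views are independent. It is \emph{interactive} if the users act in some fixed order and each channel may depend on the earlier views.

\citet{KBY} take $\varepsilon_1=\varepsilon_2$ and let the two samples act in parallel, one pair of users at a time. Our lower bounds hold for every order. When $\varepsilon_1=\varepsilon_2$, discarding the surplus of the larger sample leaves $N$ unchanged and makes our procedures admissible in their order. All our results therefore apply to their model.

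\subsection{Locally Differentially Private Two-Sample Testing}

Given a class of distributions containing $P_X$ and $P_Y$, we test
\[
\mathrm H_0:P_X=P_Y\qquad\text{against}\qquad\mathrm H_1:\|P_X-P_Y\|_p\ge\rho,
\]
where the norm is applied to probability vectors or to densities. The minimax separation radius is the infimum of those $\rho$ for which some mechanism and some test have type-I error at most $\alpha$ throughout $\mathrm H_0$ and type-II error at most $\beta$ throughout $\mathrm H_1$. It is denoted by $\rNI$ or $\rI$ according to the class of mechanisms. It never exceeds the diameter of the class.

\subsection{Permutation Tests}

Let $T$ be a statistic of two groups of scores, and let $T^\pi$ be its value after the pooled scores are rearranged by $\pi$. For independent uniform permutations $\pi_1,\dots,\pi_B$, put
\[
p_B=\frac{1+\#\{l\in[B]:T^{\pi_l}\ge T\}}{1+B}.
\]
If the pooled scores are exchangeable, then $\PP(p_B\le\alpha)\le\alpha$.

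\section{Bounds on Separation Radii}\label{sec:bounds}
\subsection{Upper Bounds on Separation Radii}

Each of our tests uses one fold of the data to choose a real-valued score, and compares the mean scores on a second fold. We thus need to calibrate only a linear statistic.

\begin{proposition}\label{prop:cal}
Consider two independent groups of i.i.d.\ scores, of sizes $m_1,m_2$, which are $\SG(v_1)$ and $\SG(v_2)$ respectively, where $v_1/m_1+v_2/m_2\le1$. Let $T$ be the difference of the group means.

(i) If $\E T=0$, then $\PP\{T>(2a)^{1/2}\}\le\alpha$. If $\E T\ge8L^{1/2}$, then $\PP\{T\le(2a)^{1/2}\}\le\beta/2$.

(ii) If $v_1=v_2$, $m_1\wedge m_2\ge64L$, $B\ge1/\alpha-1$ and $\E T\ge8L^{1/2}$, then $\PP(p_B>\alpha)\le\beta/2$.
\end{proposition}

The proof is in Appendix~\ref{app:crit}. Part (ii) uses the Markov argument of \citet[Proposition~2]{KBY}.

\subsection{Lower Bounds on Separation Radii}

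Let $\PP_0$ be the law of the views under a null pair. Let $\PP_\mu=\E_{\theta\sim\mu}\PP_\theta$ be a finite mixture of their laws under alternatives. The following standard fact shows that the two errors are governed by different divergences.

\begin{lemma}\label{lem:err}
If some test of $\PP_0$ against $\PP_\mu$ has errors at most $\alpha$ and $\beta$, then $\KL(\PP_\mu,\PP_0)\ge a/5$ and $\KL(\PP_0,\PP_\mu)\ge b/5$.
\end{lemma}

The usual $\chi^2$ calculation bounds only the first divergence. For independent private views it can be made to bound both.

\begin{theorem}\label{thm:reverse}
Let $\PP_0=\bigotimes_{i=1}^nP_{0,i}$ and $\PP_\theta=\bigotimes_{i=1}^n(1+h_{i,\theta})P_{0,i}$ be probability measures, where each $h_{i,\theta}$ is bounded and at least $-2/3$. Put $G(\theta,\theta')=\sum_i\int h_{i,\theta}h_{i,\theta'}\dd P_{0,i}$. Then, with $\theta,\theta'$ drawn independently from $\mu$,
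\[
\KL(\PP_\mu,\PP_0)\vee\KL(\PP_0,\PP_\mu)\le\log\E\exp\{100\,G(\theta,\theta')\}.
\]
\end{theorem}

The proof reveals the views gradually and applies Gr\"onwall's inequality. This idea is borrowed from Lata\l a's argument for spin glasses \citep[Section~1.4]{Tal}. We also write each view as a mixture with a data-independent component, as in \citet{JMNR}.

Earlier non-interactive lower bounds make $G$ small by perturbing along directions that the mechanism measures poorly \citep{ACT,BB,LLL}. Such directions need not be sparse, whereas the difficult alternatives on a large alphabet are. We instead keep the alternatives and change their weights.

\begin{lemma}\label{lem:tilt}
Let $\mu_0$ be a distribution on a finite set, and let $v_\theta$ be vectors of norm at most $R$ in a Euclidean space. For each $\lambda>0$ there is a distribution $\mu\le e^{2\lambda R^2}\mu_0$ under which $v_\theta$ is $\SG(1/\lambda)$.
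\end{lemma}

This is an elementary relative of the decomposition of \citet{Eldan}, which trades entropy for small covariance. The three results of this subsection are proved in Appendix~\ref{app:general}.

\section{Discrete Case}\label{sec:disc}

Let $P_X,P_Y$ be arbitrary distributions on $[d]$, where $d\ge2$, and write $\Delta=P_X-P_Y$. With $q=p\wedge2$, define for $x>0$
\[
\omega_p(x)=\min\{d^{1/q-1/2}x,\ x^{2-2/q},\ 1\}.
\]
This function is non-decreasing, and $\omega_p(Cx)\le C\omega_p(x)$ for $C\ge1$. By H\"older's inequality,
\begin{equation}\label{eq:omega}
\|z\|_1\le2\ \text{ and }\ \|z\|_2\le x\qquad\Longrightarrow\qquad\|z\|_p\le2\omega_p(x).
\end{equation}
We also put
\[
M=(N^2/L)^{1/3},\qquad\ell=\log(e+d/M),\qquad\kappa^2=\frac LN+\min\Big\{\frac{(dL)^{1/2}}{N},\ \frac{\ell^{1/3}}{M}\Big\},
\]
and note that $L^{1/2}/N=M^{-3/2}$.

\begin{theorem}\label{thm:disc}
The following hold with absolute constants, for all $n_1,n_2\ge1$, $d\ge2$, $\varepsilon_1,\varepsilon_2\in(0,1]$ and $\alpha+\beta\le1/2$.

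(i) For $p\in[1,2]$, the non-interactive radius satisfies
\[
\rNI\asymp\omega_p(\kappa).
\]

(ii) For $p\in[1,\infty]$, the interactive radius satisfies
\[
\rI\asymp\omega_p\big\{(K/N)^{1/2}\big\}+\big\{1\wedge(L/N)^{1/2}\big\}.
\]
The tests attaining these rates do not depend on $p$. If $\varepsilon_1=\varepsilon_2$, they can be taken to be permutation tests.
\end{theorem}

The procedures are given in Sections~\ref{sec:NI} and~\ref{sec:I} and analysed in Appendix~\ref{app:ubdisc}. The lower bounds are proved in Appendix~\ref{app:lbdisc}.

Consider first fixed errors and $p\in[1,2]$. The upper bound in \eqref{eq:old} is then sharp for $d\lesssim N^{2/3}$, while for $d\ge N^{2/3}$,
\[
\rNI\asymp1\wedge\Big\{\frac{\log(ed/N^{2/3})}{N^2}\Big\}^{(p-1)/(3p)}.
\]
For example, when $p=2$ and $d=N$, the bounds \eqref{eq:old} are $(N\log N)^{-1/2}$ and $N^{-1/4}$, and the radius is $N^{-1/3}\log^{1/6}N$. The lower bound $N^{-1/3}$ also follows by restricting known $L_1$ results to a smaller alphabet. The logarithmic factor does not, and it decides when testing is possible: for fixed $p\in(1,2]$ and $N\to\infty$, the radius tends to zero if and only if $\log d=o(N^2)$. The interactive radius at fixed errors is $(d\wedge N)^{1/p-1/2}N^{-1/2}$ for $N\ge1$, and so stops growing at $d\asymp N$.

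Consider next small errors. The non-interactive rate is symmetric in $\alpha$ and $\beta$, but the interactive rate is not when $p<2$. For $p=1$ and $\rho$ below a small constant, the effective sample size needed under interactivity is
\begin{equation}\label{eq:sample}
N\asymp\frac{d\log(1/\beta)+d\log^{1/2}(1/\alpha)+\log(1/\alpha)}{\rho^2}.
\end{equation}
The reason is that, under the alternative, the first round learns something about the signs of $\Delta$, which makes the second round more informative. Under the null there are no signs to learn.

\begin{remark}[Shared randomness]
At fixed errors, a non-interactive mechanism with a public random seed matches the interactive $L_1$ rate \citep{ACFST,ACLST}. Proposition~\ref{prop:hard}(b) shows that such mechanisms need $N\gtrsim dL/\rho^2$. For fixed $\beta$, this exceeds \eqref{eq:sample} by a factor of order $d\wedge\log^{1/2}(1/\alpha)$.
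\end{remark}

If $N<200L$, both rates in Theorem~\ref{thm:disc} are of order one and the upper bounds are trivial. We therefore describe the procedures for $N\ge200L$. From sample $j$ we form two disjoint folds of size $m_j=\lfloor n_j/2\rfloor\ge n_j/3\ge64L$, and we set $\sigma=(180/N)^{1/2}$. The mean views of the two samples are denoted by $\bar Z',\bar W'$ in the first fold and $\bar Z,\bar W$ in the second. Below, $\varepsilon$ stands for the privacy level of the user concerned.

\subsection{Testing Procedure (Non-Interactive)}\label{sec:NI}

We use the existence of restricted isometries \citep[Theorem~9.2]{FR}. For each $\nu\in[d]$ there are $k\lesssim\nu\log(ed/\nu)$ and $A\in\{\pm k^{-1/2}\}^{k\times d}$ such that
\begin{equation}\label{eq:rip}
\tfrac12\|z\|_2\le\|Az\|_2\le\tfrac32\|z\|_2\quad\text{whenever $z$ has at most $\nu$ non-zero entries.}
\end{equation}

\begin{enumerate}
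\item If $d\le M$, let $k=d$ and let $A$ be the identity. Otherwise fix a matrix $A$ as in \eqref{eq:rip} with $\nu=\lceil M\ell^{-1/3}\rceil$.
\item A user holding $x$ draws $g\sim\mathrm N(0,I_k)$. They let $S=\mathrm{sign}\langle g,Ae_x\rangle$ with probability $e^\varepsilon/(e^\varepsilon+1)$, and let $S$ be the opposite sign otherwise. They release $c_\varepsilon(\pi/2)^{1/2}Sg$.
\item Compute $\hat u=(\bar Z'-\bar W')/\sigma$ and $w=\hat u/\|\hat u\|_2$. Give each second-fold view $z$ the score $\langle w,z\rangle/\sigma$, so that $T=\langle w,\bar Z-\bar W\rangle/\sigma$.
\item Reject if $T>(2a)^{1/2}$. When $\varepsilon_1=\varepsilon_2$, one may instead permute the second-fold scores, with $B\ge1/\alpha-1$, and reject if $p_B\le\alpha$.
\end{enumerate}

The density of $Sg$ relative to $\mathrm N(0,I_k)$ takes only the values $2/(e^\varepsilon+1)$ and $2e^\varepsilon/(e^\varepsilon+1)$, so the channel is $\varepsilon$-LDP. It is a Gaussian version of the hemisphere mechanism of \citet{DJW}. Privatising a column of a sign matrix is familiar from frequency estimation \citep{BS}. The folds are used only by the analyst, and $A$ is deterministic.

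\begin{proposition}\label{prop:NI}
For any $k\times d$ matrix $A$ with columns of unit length, Steps 2--4 define a test of level $\alpha$. If its type-II error exceeds $\beta$, then $\|A\Delta\|_2^2\lesssim\{L+(kL)^{1/2}\}/N$.
\end{proposition}

\subsection{Testing Procedure (Interactive)}\label{sec:I}

We use the two-round scheme of \citet{BB} and \citet{KBY}, with a truncation level that now depends on the errors:
\[
t=4\vee(b/L^{1/2}).
\]

\begin{enumerate}
\item A first-fold user holding $x$ flips each bit of $e_x$ independently with probability $\vartheta=1/(e^{\varepsilon/2}+1)$. They subtract $\vartheta$ from each bit and release the result multiplied by $c_{\varepsilon/2}$.
\item Compute $\hat u=(\bar Z'-\bar W')/\sigma$ and publish $\varphi(x)=\Pi_t(\hat u_x)/t$ for $x\in[d]$.
\item A second-fold user holding $x$ releases $\pm c_\varepsilon$ with probabilities $\{1\pm\varphi(x)/c_\varepsilon\}/2$.
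\item Take the second-fold views divided by $\sigma$ as scores, so that $T=(\bar Z-\bar W)/\sigma$. Decide as in Step~4 of Section~\ref{sec:NI}.
\end{enumerate}

Steps 1 and 3 are unary encoding and randomised response, both of which are $\varepsilon$-LDP. The next result describes the set of alternatives that this test can miss. It yields all our interactive upper bounds.

\begin{proposition}\label{prop:I}
The test has level $\alpha$. If its type-II error exceeds $\beta$, then $\Delta=\Delta^{(1)}+\Delta^{(2)}$ for two vectors with disjoint supports such that
\[
\|\Delta^{(1)}\|_1\lesssim(L/N)^{1/2}\qquad\text{and}\qquad\|\Delta^{(2)}\|_2\lesssim(K/N)^{1/2}.
\]
\end{proposition}

\section{Continuous Case}\label{sec:cont}

Now let the observations lie in $[0,1]^d$. For $f\in L_2([0,1]^d)$ with Fourier coefficients $\hat f(l)$, put
\[
|f|_s^2=\sum_{l\in\mathbb Z^d}\|l\|_2^{2s}|\hat f(l)|^2 .
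\]
We assume that the densities satisfy $|f_X|_s\le r$ and $|f_Y|_s\le r$. The Sobolev class of radius $r$ in \citet{KBY} is indexed by the real trigonometric basis. It lies between our classes of radii $2^{-s}r$ and $r$, so the next theorem applies to it as well. Write $s_p=s+d/p-d/2$.

\begin{theorem}\label{thm:cont}
Fix $r,s>0$ and $d\ge1$. The following hold with constants depending only on $r,s,d,p$, for all $n_1,n_2\ge1$, $\varepsilon_1,\varepsilon_2\in(0,1]$ and $\alpha+\beta\le1/2$.

(i) For $p\in[1,2]$, the non-interactive radius satisfies
\[
\rNI\asymp1\wedge\bigg\{\Big(\frac{L}{N^2}\Big)^{s/(4s+3d)}+\Big(\frac LN\Big)^{s/(2s+d)}\bigg\}.
\]

(ii) For $p\in[1,\infty]$ with $s_p>0$, and in particular for all $p\in[1,2]$, the interactive radius satisfies
\[
\rI\asymp1\wedge\bigg\{\Big(\frac KN\Big)^{s/(2s+d)}+\Big(\frac LN\Big)^{s_p/(2s+d)}\bigg\}.
\]
The tests attaining these rates do not depend on $p$. If $\varepsilon_1=\varepsilon_2$, they can be taken to be permutation tests.
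\end{theorem}

The lower and upper bounds are proved in Appendices~\ref{app:lbcont} and~\ref{app:ubcont}. At fixed errors and $p\le2$, the radii have the exact orders $N^{-2s/(4s+3d)}$ and $N^{-s/(2s+d)}$. The factor $1/\log N$ in the lower bounds of \citet{KBY}, and the factor involving $\log n_2$ in their interactive upper bound, are thus unnecessary. In (ii), the first term comes from perturbations spread over the whole cube and the second from a single bump.

\begin{remark}[Comparisons with other classes]
\citet{MKK} obtain the non-interactive exponent at fixed errors over H\"older and Besov classes, and also allow $\varepsilon>1$. \citet{KR} prove a non-interactive $L_2$ lower bound without logarithmic loss, at fixed errors, for testing the smoothness of a univariate density.
\end{remark}

\subsection{Testing Procedures}

For $N\ge200L$, divide the cube into $V=J^d$ equal cells and replace each observation by the label of its cell.
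\begin{enumerate}
\item In the non-interactive case, take $J=\lceil(N/L)^{1/(2s+d)}\wedge(N^2/L)^{1/(4s+3d)}\rceil$. Run Steps 2--4 of Section~\ref{sec:NI} with $A$ the $V\times V$ identity.
\item In the interactive case, take $J=\lceil(N/K)^{1/(2s+d)}\rceil$. Run the procedure of Section~\ref{sec:I}.
\end{enumerate}

Let $E_J$ be the operator that averages a function over each cell. For $s>1$, the histogram $E_Jf$ need not approximate $f$ to order $J^{-s}$. However, $f$ can be stably reconstructed from it to that order.

\begin{lemma}\label{lem:bin}
For each $J\ge1$ there is a linear operator $\mathcal R$, of norm at most $2$ on both $L_1$ and $L_2$, such that $\|f-\mathcal RE_Jf\|_2\lesssim J^{-s}|f|_s$ for all $f$.
\end{lemma}

That binning preserves $L_2$-separation of smooth functions is known from non-private testing \citep{APS}. We need the simultaneous control in $L_1$ in order to use Proposition~\ref{prop:I}.

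\section{Conclusion}

Theorems~\ref{thm:disc} and~\ref{thm:cont} give the order of the minimax radius throughout the range considered in Theorems~5 and~6 of \citet{KBY}, with no condition on the sample sizes. They also cover unequal privacy levels and, under interactivity, $p>2$.

We have not determined the non-interactive radius for $p>2$. We have also not treated privacy levels above one or unknown smoothness. For unequal privacy levels our tests use an explicit threshold, which is valid at finite sample sizes but conservative. Whether an exact permutation calibration can attain the same rates there remains open.

\appendix
\section*{Appendices}

Appendix~\ref{app:crit} proves the calibration result and Appendix~\ref{app:lower} the lower bounds. Appendices~\ref{app:ubdisc} and~\ref{app:ubcont} contain the discrete and continuous upper bounds.

\section{Separation Criteria}\label{app:crit}

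\begin{proof}[Proof of Proposition~\ref{prop:cal}]
The statistic $T$ is $\SG(1)$, which gives the claim for $\E T=0$. Suppose that $\delta=\E T\ge8L^{1/2}$. Then $\delta/2>(2a)^{1/2}$ and $\PP(T\le\delta/2)\le e^{-8L}\le\beta/4$, proving (i).

For (ii), let $m=m_1\wedge m_2$, and let $H$ be the number of first-group scores that $\pi$ keeps in the first group. Given $\pi$, the variable $T^\pi$ is $\SG(1)$ with mean $\psi\delta$, where
\[
\psi=\frac H{m_1}-\frac{m_1-H}{m_2}=(H-\E H)\Big(\frac1{m_1}+\frac1{m_2}\Big).
\]
Up to an additive constant, $H$ is hypergeometric with $m$ draws. Hoeffding's inequality for sampling without replacement gives $\PP(\psi>1/4)\le\PP(H-\E H>m/8)\le e^{-m/32}$. Hence
\[
\PP(T^\pi\ge\delta/2)\le e^{-m/32}+e^{-\delta^2/32}\le2e^{-2L}\le\alpha\beta/8 .
\]
If $p_B>\alpha$ and $T>\delta/2$, then at least $\lfloor\alpha(B+1)\rfloor\ge\alpha(B+1)/2$ permuted statistics exceed $\delta/2$. By Markov's inequality this has probability at most $\beta/4$.
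\end{proof}

\section{Lower Bounds}\label{app:lower}
\subsection{Proofs of the General Results}\label{app:general}

\begin{proof}[Proof of Lemma~\ref{lem:err}]
The rejection probabilities differ by at least $1/2$, so both divergences are at least $1/2$ by Pinsker's inequality. The divergence of a Bernoulli$(x)$ law from a Bernoulli$(y)$ law is at least $x\log(1/y)-\log2$. Applying this to the rejection probabilities and using data processing,
\[
a/2\le\KL(\PP_\mu,\PP_0)+\log2\le(1+2\log2)\KL(\PP_\mu,\PP_0).
\]
The acceptance probabilities give the other bound in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Put $\Gamma=\log\E e^{100G}$. As $G$ is a positive semi-definite kernel, $\E G\ge0$. Jensen's inequality then gives $\Gamma\ge0$ and $\log\E e^{xG}\le\Gamma$ for $x\in[0,100]$. Let $G_i$ be the $i$-th summand of $G$. Since $1+G_i\ge0$,
\[
\KL(\PP_\mu,\PP_0)\le\log\E_0\Big[\Big(\frac{\mathrm d\PP_\mu}{\mathrm d\PP_0}\Big)^2\Big]=\log\E\prod_i(1+G_i)\le\Gamma .
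\]
It remains to bound the reverse divergence.

\medskip\noindent\textbf{Step 1 (A More Informative Experiment).}
Put $\tilde h_{i,\theta}=4h_{i,\theta}/3\ge-8/9$, $\tilde G_i=16G_i/9$ and $\tilde G=\sum_i\tilde G_i$. For $I\subseteq[n]$ define
\[
\Lambda_I(\theta)=\prod_{i\in I}\{1+\tilde h_{i,\theta}(Z_i)\},\qquad D(I)=-\E_0\log\E_\mu\Lambda_I(\theta).
\]
Let $I_x$ contain each index independently with probability $x$, and let $F(x)=\E D(I_x)$. Thus $F(x)$ is the divergence of the null from the mixture when $Z_i$ has density $1+\tilde h_{i,\theta}$ under $\theta$ and we observe $I_x$ and $(Z_i)_{i\in I_x}$. At $x=3/4$, filling in the missing coordinates with independent draws from $P_{0,i}$ recovers the original experiment. Therefore $\KL(\PP_0,\PP_\mu)\le F(3/4)$.

The function $F$ is a polynomial with $F(0)=0$, and differentiation gives
\begin{equation}\label{eq:russo}
(1-x)F'(x)=\E\sum_{i\notin I_x}\{D(I_x\cup\{i\})-D(I_x)\}.
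\end{equation}

\noindent\textbf{Step 2 (Bounding the Increments).}
Let $\langle\cdot\rangle_I$ denote the average over independent $\theta,\theta'$ drawn from the law proportional to $\Lambda_I\mu$. For $y\ge-8/9$ we have $-\log(1+y)\le-y+y^2/(1+y)\le-y+9y^2$. For $i\notin I$, the variable $Z_i$ is independent of $\Lambda_I$ under $\PP_0$, and $\tilde h_{i,\theta}(Z_i)$ is centred. Hence
\[
D(I\cup\{i\})-D(I)=-\E_0\log\{1+\langle\tilde h_{i,\theta}(Z_i)\rangle_I\}\le9\,\E_0\langle\tilde G_i\rangle_I .
\]
For every $i$, including $i\in I$, positive semi-definiteness gives $\langle\tilde G_i\rangle_I\ge0$. The sum of the increments over $i\notin I$ is therefore at most
\[
9\,\E_0\langle\tilde G\rangle_I\le\frac16\E_0\log\langle e^{54\tilde G}\rangle_I=\frac16\Big\{\E_0\log\E_{\mu\otimes\mu}\big[\Lambda_I(\theta)\Lambda_I(\theta')e^{54\tilde G}\big]+2D(I)\Big\}.
\]

\noindent\textbf{Step 3 (Integration).}
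Averaging over $I_x$ and the data gives
\[
\E\,\E_0[\Lambda_{I_x}(\theta)\Lambda_{I_x}(\theta')]=\prod_i(1+x\tilde G_i)\le e^{x\tilde G}.
\]
Since $55\cdot16/9\le100$, Jensen's inequality and \eqref{eq:russo} yield $(1-x)F'(x)\le\{\Gamma+2F(x)\}/6$. On $[0,3/4]$ this implies $(\Gamma+2F)'\le\frac43(\Gamma+2F)$. Thus $\Gamma+2F(3/4)\le e\Gamma$, and $F(3/4)\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Let $\Psi(w)=\log\E_{\mu_0}e^{\langle w,v_\theta\rangle}$. As $|\Psi(w)|\le R\|w\|$, the function $\Psi(w)-\|w\|^2/(2\lambda)$ has a global maximiser $w_\ast$. Define $\mu(\theta)=e^{\langle w_\ast,v_\theta\rangle-\Psi(w_\ast)}\mu_0(\theta)$. Stationarity gives $w_\ast=\lambda\E_\mu v_\theta$, so $\|w_\ast\|\le\lambda R$ and $\mu\le e^{2\lambda R^2}\mu_0$. By maximality, for every $w$,
\[
\log\E_\mu e^{\langle w,v_\theta\rangle}=\Psi(w_\ast+w)-\Psi(w_\ast)\le\frac{\|w_\ast+w\|^2-\|w_\ast\|^2}{2\lambda}=\langle w,\E_\mu v_\theta\rangle+\frac{\|w\|^2}{2\lambda}.\qedhere
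\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disc} (Lower Bound)}\label{app:lbdisc}

By symmetry, assume that $N=n_1\varepsilon_1^2$. We call $P_0$ and a finite family $\{P_\theta\}$ \emph{hard} for a mechanism if no test has type-I error at most $\alpha$ at $(P_X,P_Y)=(P_0,P_0)$ and type-II error at most $\beta$ at every $(P_\theta,P_0)$. Since the null hypothesis is composite, $P_0$ may depend on the mechanism.

\begin{proposition}\label{prop:hard}
There are absolute constants $c>0$ and $C_0\ge3$ such that the following hold for all $\gamma\in(0,1]$ and integers $k\ge1$.

(a) If $\|P-P_0\|_1^2\le cL/N$, then $P_0$ and $\{P\}$ are hard for every mechanism.

(b) On $[2k]$, let $P_0=U$ and
\[
P_\eta=U+\frac{\gamma}{2k}\sum_{j=1}^k\eta_j(e_{2j-1}-e_{2j}),\qquad\eta\in\{\pm1\}^k .
\]
If $\gamma^2\le ckK/N$, these are hard for every interactive mechanism. If $\gamma^2\le ckL/N$, they are hard for every non-interactive mechanism, even if its channels may depend on a public random seed.

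(c) Let $k\le d/C_0$ and $\gamma^4\le c(k/M)^3\log(d/k)$. For every non-interactive mechanism on $[d]$ there are hard $P_0$ and $\{P_\theta\}$, all within $\gamma/k$ of $U$ in the supremum norm, such that $\|P_\theta-P_0\|_p\ge\gamma k^{1/p-1}/4$ for all $\theta$ and $p$.
\end{proposition}

Part (a) is the two-point method of \citet{DJW}. The family in (b) is due to \citet{Pan}. The two divergence bounds used for it follow \citet{BB} and \citet{ACLST} respectively, and it is their combination that produces $K$.

\begin{proof}
Let $Q$ be an $\varepsilon_1$-LDP channel on the alphabet in question. The density $q_x$ of $Q(\cdot\mid x)$ relative to $QU$ lies in $[e^{-\varepsilon_1},e^{\varepsilon_1}]$, so $|q_x-1|\le2\varepsilon_1$. For a vector $z$ whose entries sum to zero, put $\|z\|_Q^2=\int(\sum_xz_xq_x)^2\dd QU$. Bounding $\KL$ by the $\chi^2$-divergence, we have
\begin{equation}\label{eq:channel}
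\|z\|_Q\le2\varepsilon_1\|z\|_1,\qquad\KL(QP,QP')\le e\|P-P'\|_Q^2 .
\end{equation}
The second sample always has law $P_0$, so it contributes nothing in the chain rule for $\KL$. Writing $\PP_P$ for the law of the views when $P_X=P$, we obtain
\begin{equation}\label{eq:twopoint}
\KL(\PP_P,\PP_{P'})\le4eN\|P-P'\|_1^2 .
\end{equation}

\noindent\textbf{Part (a).}
This follows from \eqref{eq:twopoint} and Lemma~\ref{lem:err}, since $a\vee b\ge L/2$.

\medskip\noindent\textbf{Part (b).}
Let $\mu$ be uniform on $\{\pm1\}^k$ and put $\tau=N\gamma^2/k$. For every channel $Q$ as above,
\begin{equation}\label{eq:avg}
\E_\mu\|P_\eta-U\|_Q^2=\frac{\gamma^2}{4k^2}\sum_j\|e_{2j-1}-e_{2j}\|_Q^2\le\frac{4\varepsilon_1^2\gamma^2}{k}.
\end{equation}
Let $Q_i$ be the channel of the $i$-th user of the first sample, which is a function of the earlier views. Its law under $\PP_0$ does not involve $\eta$. By convexity, the chain rule and \eqref{eq:avg},
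\begin{equation}\label{eq:back}
\KL(\PP_0,\PP_\mu)\le\sum_i\E_0\E_\mu\KL(Q_iU,Q_iP_\eta)\le4e\tau .
\end{equation}
If the channels depend only on a seed, their law does not involve $\eta$ under $\PP_\eta$ either. The same calculation then gives $\KL(\PP_\mu,\PP_0)\le4e\tau$. By Lemma~\ref{lem:err}, a successful test requires $\tau\gtrsim L$, which proves the non-interactive claim.

For an interactive mechanism, let $\hat\eta^{(i)}$ be the posterior mean of $\eta$ given the views preceding user $i$. Under $\PP_\mu$, that user's view has conditional law $Q_iP_{\hat\eta^{(i)}}$. Moreover, $\|P_{\hat\eta^{(i)}}-U\|_1^2\le\gamma^2\|\hat\eta^{(i)}\|_2^2/k$. Let $f_\pm$ be the densities of the preceding views given $\eta_j=\pm1$. Then
\[
\E\big[(\hat\eta^{(i)}_j)^2\big]=\int\frac{(f_+-f_-)^2}{2(f_++f_-)}\le\int(f_+^{1/2}-f_-^{1/2})^2\le\KL(f_+,f_-)\le4eN\Big(\frac{2\gamma}k\Big)^2,
\]
where the last step uses joint convexity, data processing and \eqref{eq:twopoint}. Hence $\E\|\hat\eta^{(i)}\|_2^2\le16e\tau$. The chain rule and \eqref{eq:channel} now give $\KL(\PP_\mu,\PP_0)\le64e^2\tau^2$. Together with \eqref{eq:back} and Lemma~\ref{lem:err}, this shows that a successful test requires both $\tau\gtrsim b$ and $\tau\gtrsim a^{1/2}$, and so $\tau\gtrsim K$.

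\medskip\noindent\textbf{Part (c), Step 1 (The Prior).}
Put $\|z\|_\ast^2=\sum_{i\le n_1}\|z\|_{Q_i}^2$. This is a Euclidean norm on the zero-sum vectors modulo its null space, and $\|e_x-U\|_\ast^2\le4N$ because $|q_x-1|\le2\varepsilon_1$. Let $S$ be a uniformly random $k$-subset of $[d]$, and let $U_S$ be the uniform distribution on $S$. The vectors $e_x-U$ sum to zero, so two of them drawn without replacement have non-positive expected inner product. It follows that $\E\|U_S-U\|_\ast^2\le4N/k$.

Thus at least half of the subsets satisfy $\|U_S-U\|_\ast^2\le R^2:=8N/k$. Let $\mu_0$ be uniform on these. Apply Lemma~\ref{lem:tilt} to $v_S=U_S-U$ with $\lambda=k\log(d/k)/(16R^2)$. The resulting $\mu$ is at most $2(d/k)^{k/8}$ times the uniform law on $k$-subsets. Define
\[
\bar U=\E_\mu U_S,\qquad P_0=(1-\gamma)U+\gamma\bar U,\qquad P_S=(1-\gamma)U+\gamma U_S .
\]
These distributions are within $\gamma/k$ of $U$ in the supremum norm.

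\medskip\noindent\textbf{Step 2 (Separation).}
The set $\mathcal H=\{x:\bar U(x)>1/(2k)\}$ has at most $2k$ elements. Call $S$ bad if $|S\cap\mathcal H|\ge k/2$. Drawing the elements of a uniform $S$ one at a time, a union bound over sets of $\lceil k/2\rceil$ draws shows that it is bad with probability at most $2^k(2k/d)^{k/2}$. Therefore, taking $C_0=2^{32}$,
\[
\mu(S\text{ is bad})\le2\{8^{1/2}(k/d)^{3/8}\}^k\le1/100 .
\]
If $S$ is not bad, then $U_S-\bar U\ge1/(2k)$ on at least $k/2$ symbols. Hence $\|P_S-P_0\|_p\ge\gamma k^{1/p-1}/4$.

\medskip\noindent\textbf{Step 3 (Divergences).}
We apply Theorem~\ref{thm:reverse} to the first sample, which suffices because the second is independent of it and has a fixed law. The theorem applies since $Q_iP_S\ge e^{-1}Q_iP_0$. Its kernel is $G(S,S')=\gamma^2\mathcal B(U_S-\bar U,U_{S'}-\bar U)$, where
\[
\mathcal B(z,z')=\sum_i\int\frac{\mathrm dQ_iz}{\mathrm dQ_iP_0}\,\frac{\mathrm dQ_iz'}{\mathrm dQ_iP_0}\dd Q_iP_0 .
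\]
As $Q_iP_0\ge e^{-1}Q_iU$, we have $|\mathcal B(z,z')|\le e\|z\|_\ast\|z'\|_\ast$. For fixed $S'$ in the support of $\mu$, the kernel is thus a linear functional of $U_S-\bar U$ of norm at most $2e\gamma^2R$. Under $\mu$ this vector is centred and $\SG(1/\lambda)$. Hence, for an absolute constant $C$ and small enough $c$,
\[
\log\E_{\mu\otimes\mu}e^{100G}\le\frac{(200e\gamma^2R)^2}{2\lambda}=\frac{C\gamma^4N^2}{k^3\log(d/k)}\le CcL\le\frac L{20}.
\]
Conditioning $\mu$ on the subsets that are not bad increases the left side by at most $-2\log0.99<L/20$. For the conditioned prior both divergences are therefore less than $L/10\le(a\vee b)/5$. Lemma~\ref{lem:err} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc} (Lower Bound)]
\noindent\textbf{Interactive Mechanisms.}
Part (a), applied on two symbols, gives $\rI\gtrsim1\wedge(L/N)^{1/2}$. Next let $x=(K/N)^{1/2}$ and apply part (b) on the first $2k$ symbols, with $k=\lfloor d/2\rfloor\wedge\lceil x^{-2}\rceil$ and $\gamma\asymp1\wedge k^{1/2}x$. The separation is $\gamma(2k)^{1/p-1}$, which is of order $\omega_p(x)$ for $p\le2$. For $p>2$ we have $\omega_p(x)=1\wedge x$, and part (a) already suffices.

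\medskip\noindent\textbf{Non-interactive Mechanisms.}
The same use of part (b) gives $\rNI\gtrsim\omega_p\{(L/N)^{1/2}\}$. This is enough if $d<C_0$ or $N<L$. Otherwise $M\ge1$, and it remains to prove $\rNI\gtrsim\omega_p(\kappa_1)$, where $\kappa_1^2=\kappa^2-L/N$. Put
\[
k_0=\lfloor d/C_0\rfloor,\qquad k_1=\lceil M\ell^{-1/3}\rceil\le2M .
\]
If $k_0\le k_1$, then $d\lesssim M$. Part (c) applies with $k=k_0$ and $\gamma\asymp(d/M)^{3/4}$, and gives
\[
\rNI\gtrsim d^{1/p-1/2}\big(d^{1/2}M^{-3/2}\big)^{1/2}\ge\omega_p(\kappa_1).
\]
If $k_1<k_0$, then $\log(d/k_1)\ge1\vee\log\{d/(2M)\}\gtrsim\ell$ and $(k_1/M)^3\ge1/\ell$. Part (c) applies with $k=k_1$ and $\gamma\asymp1$, and gives
\[
\rNI\gtrsim k_1^{1/p-1}\gtrsim1\wedge(\ell^{1/3}/M)^{1-1/p}\ge\omega_p(\kappa_1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont} (Lower Bound)}\label{app:lbcont}

\begin{proof}
Fix a non-zero smooth function $\psi$ with $0\le\psi\le1$, compactly supported in $(0,1)^d$. Let $J$ be even with $V=J^d\ge C_0$. For $j\in[V]$, put $\psi_j(x)=\psi\{J(x-x_j)\}$, where $x_j$ is the lower corner of cell $j$. For a distribution $P$ on $[V]$, define
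\[
f_P=1+\sum_{j=1}^V\{VP(j)-1\}\psi_j .
\]
This is a density, and $f_P=\sum_jP(j)f_{e_j}$. Any mechanism on $[0,1]^d$, preceded by the kernel $j\mapsto f_{e_j}$, is a mechanism of the same type on $[V]$. Hard families therefore transfer under $P\mapsto f_P$. Moreover,
\begin{equation}\label{eq:embed}
\|f_P-f_{P'}\|_p=\|\psi\|_pV^{1-1/p}\|P-P'\|_p,\qquad|f_P|_s\lesssim J^sV^{1/2}\|P-U\|_2 .
\end{equation}
The identity follows from the disjoint supports. For integer $s$, so does the inequality, on differentiating and using Parseval's identity. For general $s$, take $m=\lceil s\rceil$ and apply $|g|_s\le\|g\|_2^{1-s/m}|g|_m^{s/m}$ to $g=f_P-1$.

Use Proposition~\ref{prop:hard}(b) with $k=V/2$, and (c) with $k=\lfloor V/C_0\rfloor$. In both cases all distributions satisfy $\|P-U\|_2\lesssim\gamma V^{-1/2}$. By \eqref{eq:embed}, the densities belong to the class if $\gamma$ is at most a small multiple of $J^{-s}$, and their separation from $f_{P_0}$ is at least of order $\gamma$. Consequently,
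\[
\rI\gtrsim J^{-s}\wedge(J^dK/N)^{1/2},\qquad\rNI\gtrsim J^{-s}\wedge(J^dL/N)^{1/2},\qquad\rNI\gtrsim J^{-s}\wedge(J^d/M)^{3/4}.
\]
Finally, use part (a) with $P_0=U$ and $P=(1-\gamma)U+\gamma e_1$, where $\gamma$ is a small multiple of $J^{-s-d/2}\wedge(L/N)^{1/2}$. By \eqref{eq:embed}, $f_P$ belongs to the class and
\[
\rI\gtrsim J^{-s_p}\wedge J^{d-d/p}(L/N)^{1/2}.
\]
In these four bounds, choose the smallest admissible $J$ that is at least $(N/K)^{1/(2s+d)}$, $(N/L)^{1/(2s+d)}$, $M^{3/(4s+3d)}$ and $(N/L)^{1/(2s+d)}$ respectively. This gives the four terms of the theorem, each capped at one.
\end{proof}

\section{Upper Bounds -- Discrete}\label{app:ubdisc}

For $\varepsilon\le1$ we have $c_\varepsilon\le2.17/\varepsilon$ and $c_{\varepsilon/2}\le4.1/\varepsilon$. We check below that the views, or their coordinates in the case of unary encoding, are $\SG(30/\varepsilon^2)$. The choice of $\sigma$ ensures that
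\begin{equation}\label{eq:sigma}
\frac{30}{m_1\varepsilon_1^2}+\frac{30}{m_2\varepsilon_2^2}\le\sigma^2 .
\end{equation}
Proposition~\ref{prop:cal} therefore applies conditionally on the first fold. Under the null, $T$ has conditional mean zero, and the scores are conditionally i.i.d.\ if $\varepsilon_1=\varepsilon_2$. Both calibrations thus have level $\alpha$. For the type-II error to be at most $\beta$, it suffices that
\begin{equation}\label{eq:goal}
\PP\big\{\E[T\mid\text{first fold}]\ge8L^{1/2}\big\}\ge1-\beta/2 .
\end{equation}

\subsection{Non-Interactive Method}

\begin{proof}[Proof of Proposition~\ref{prop:NI}]
Given the input $x$, a view $Z$ has mean $Ae_x$. For a fixed vector $y$, let $\zeta=\langle y,Z\rangle$ and let $\zeta'$ be an independent copy. Since $|\zeta|=c_\varepsilon(\pi/2)^{1/2}|\langle y,g\rangle|$, symmetrisation and convexity give
\[
\E e^{\zeta-\E\zeta}\le\E\cosh(\zeta-\zeta')\le\E\cosh(2\zeta)=\exp(\pi c_\varepsilon^2\|y\|_2^2).
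\]
Thus $Z$ is $\SG(2\pi c_\varepsilon^2)$, and $2\pi c_\varepsilon^2\le30/\varepsilon^2$.

By \eqref{eq:sigma}, $\hat u=u+\xi$, where $u=A\Delta/\sigma$ and $\xi$ is centred and $\SG(1)$. With $g'$ an independent standard Gaussian vector,
\[
\E e^{\|\xi\|_2^2/4}=\E e^{\langle g',\xi\rangle/\sqrt2}\le\E e^{\|g'\|_2^2/4}=2^{k/2}.
\]
As $\log(4/\beta)\le2L$, with probability at least $1-\beta/2$ we have both $\|\xi\|_2^2\le2k+8L$ and $\langle u,\xi\rangle\ge-2L^{1/2}\|u\|_2$. On this event, if $\|u\|_2\ge4L^{1/2}$,
\[
\E[T\mid\text{first fold}]=\frac{\langle\hat u,u\rangle}{\|\hat u\|_2}\ge\frac{\|u\|_2^2/2}{\|u\|_2+(2k+8L)^{1/2}}.
\]
Hence \eqref{eq:goal} holds once $\|u\|_2^2\ge C\{L+(kL)^{1/2}\}$ for a large absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}(i) (Upper Bound)]
Suppose that the type-II error exceeds $\beta$. By \eqref{eq:omega}, it is enough to show that $\|\Delta\|_2\lesssim\kappa$. If $d\le M$, then $\kappa^2=\{L+(dL)^{1/2}\}/N$, and this is Proposition~\ref{prop:NI}.

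If $d>M$, then $\kappa^2\asymp L/N+\ell^{1/3}/M$. We may assume that $M\ell^{-1/3}\ge1$, since otherwise $\kappa\gtrsim1$. Then $\nu\asymp M\ell^{-1/3}$ and $\log(ed/\nu)\lesssim\ell$, so $k\lesssim M\ell^{2/3}$.

We use the standard block argument of compressed sensing. Sort the entries of $\Delta$ by decreasing magnitude and cut them into blocks $\Delta_{(0)},\Delta_{(1)},\dots$ of $\nu$ entries. For $i\ge1$ we have $\|\Delta_{(i)}\|_2\le\nu^{-1/2}\|\Delta_{(i-1)}\|_1$, so $\sum_{i\ge1}\|\Delta_{(i)}\|_2\le2\nu^{-1/2}$. By \eqref{eq:rip},
\[
\|\Delta\|_2\le2\|A\Delta_{(0)}\|_2+\sum_{i\ge1}\|\Delta_{(i)}\|_2\le2\|A\Delta\|_2+8\nu^{-1/2}.
\]
Proposition~\ref{prop:NI} now gives $\|\Delta\|_2^2\lesssim L/N+k^{1/2}M^{-3/2}+1/\nu\lesssim L/N+\ell^{1/3}/M$.
\end{proof}

\subsection{Interactive Method}

We first bound the contribution of one coordinate. Let $H_t(u)=u^2$ for $|u|\le2t$, and $H_t(u)=t|u|$ otherwise.

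\begin{lemma}\label{lem:clip}
Let $t\ge4$, and let $\xi$ be a centred $\SG(1)$ real random variable with $|\E\Pi_t(\xi)|\le\zeta$. For all $u\in\R$,
\[
\log\E\exp\{-u\,\Pi_t(u+\xi)/16\}\le-H_t(u)/128+\zeta|u|/16 .
\]
\end{lemma}

\begin{proof}
Changing the signs of $u$ and $\xi$ if necessary, assume that $u\ge0$. Put $x=u/16$.

\medskip\noindent\textbf{Case 1 ($u\le2t$).}
Chebyshev's inequality gives $\PP(|\xi|<t/2)\ge3/4$. Hence
\[
\E\Pi_t(u+\xi)=\E\Pi_t(\xi)+\int_0^u\PP(|y+\xi|<t)\dd y\ge-\zeta+\frac34\Big(u\wedge\frac t2\Big)\ge3x-\zeta .
\]
Let $\xi'$ be an independent copy of $\xi$. As $\Pi_t$ is 1-Lipschitz, symmetrisation gives
\[
\E\exp[-x\{\Pi_t(u+\xi)-\E\Pi_t(u+\xi)\}]\le\E\cosh\{x(\xi-\xi')\}\le e^{x^2}.
\]
The logarithm in the statement is thus at most $-2x^2+\zeta x$, as claimed.

\medskip\noindent\textbf{Case 2 ($u>2t$).}
Here $\Pi_t(u+\xi)\ge t-(-\xi-u/2)_+$. Therefore
\[
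\E e^{-x\Pi_t(u+\xi)}\le e^{-xt}\big(1+e^{x^2/2-xu/2}\big)\le2e^{-xt}\le e^{-tu/32},
\]
where the last step uses $xt>2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
Each coordinate of a first-fold view lies in an interval of length $c_{\varepsilon/2}$, and second-fold views lie in $[-c_\varepsilon,c_\varepsilon]$. All are therefore $\SG(30/\varepsilon^2)$. Write $\hat u=u+\xi$ with $u=\Delta/\sigma$. Each $\xi_j$ is centred and $\SG(1)$, and
\[
\E[T\mid\text{first fold}]=\Sigma/t,\qquad\text{where }\Sigma=\sum_ju_j\Pi_t(\hat u_j).
\]

\noindent\textbf{Step 1 (Truncation Bias).}
We use the mean central limit theorem \citep{Gold}. If $\xi$ is a sum of independent centred variables $\chi_i$ with total variance $v$, and $h$ is 1-Lipschitz, then $\E h(\xi)$ differs from the mean of $h$ under $\mathrm N(0,v)$ by at most $\sum_i\E|\chi_i|^3/v$.

The summands of $\xi_j$ from sample $i$ are bounded by $c_{\varepsilon_i/2}/(m_i\sigma)\le N^{1/2}/(n_i\varepsilon_i)\le N^{-1/2}$. Since $\Pi_t$ is odd, it follows that $|\E\Pi_t(\xi_j)|\le\zeta:=N^{-1/2}$. Also, $\zeta\|u\|_1\le2\zeta/\sigma\le1$.

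\medskip\noindent\textbf{Step 2 (Negative Association).}
As observed by \citet{KBY}, the coordinates of $\hat u$ are negatively associated. Here is a short proof from the properties in \citet{JP}. The vector $e_X$ is negatively associated, and so is any independent family. The property is preserved by independent unions, by non-decreasing functions of disjoint subfamilies, and by changing all signs. The $j$-th randomised bit can be written as
\[
\mathbf 1\big\{\Upsilon_j+(1-2\vartheta)\mathbf 1\{X=j\}\ge1-\vartheta\big\},
\]
with independent $\Upsilon_j$ uniform on $[0,1]$. Each view is therefore negatively associated, and so is $\hat u$.

The expectation of a product of positive functions of distinct coordinates, all monotone in the same direction, is then at most the product of the expectations. We separate the indices with $u_j\ge0$ from the others by the Cauchy--Schwarz inequality. With $H=\sum_jH_t(u_j)$, Lemma~\ref{lem:clip} and Step~1 give
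\[
\E e^{-\Sigma/32}\le\prod_j\big(\E e^{-u_j\Pi_t(\hat u_j)/16}\big)^{1/2}\le\exp(-H/256+1/32).
\]

\noindent\textbf{Step 3 (Conclusion).}
By Markov's inequality, $\Sigma\ge H/8-1-32\log(2/\beta)$ with probability at least $1-\beta/2$. Now $\log(2/\beta)\le2b$ and $1\vee b\le tL^{1/2}$. Hence \eqref{eq:goal} holds if $H\ge600\,tL^{1/2}$.

If the type-II error exceeds $\beta$, we must therefore have $H<600\,tL^{1/2}$. In that case
\[
\sum_{j:|u_j|>2t}|u_j|\le600L^{1/2},\qquad\sum_{j:|u_j|\le2t}u_j^2\le600(4L^{1/2}\vee b)\lesssim K .
\]
Splitting $\Delta=\sigma u$ over these two sets of indices completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}(ii) (Upper Bound)]
If the type-II error exceeds $\beta$, take the decomposition of Proposition~\ref{prop:I}. We have $\|\Delta^{(1)}\|_p\le\|\Delta^{(1)}\|_1\lesssim(L/N)^{1/2}$. The supports are disjoint, so $\|\Delta^{(2)}\|_1\le2$, and \eqref{eq:omega} gives $\|\Delta^{(2)}\|_p\lesssim\omega_p\{(K/N)^{1/2}\}$.
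\end{proof}

\section{Upper Bounds -- Continuous}\label{app:ubcont}

\begin{proof}[Proof of Lemma~\ref{lem:bin}]
Fix an even, smooth, compactly supported $\chi:\R^d\to[0,1]$ equal to one on the unit ball. For $R>0$, let $\mathcal S$ multiply the $l$-th Fourier coefficient by $\chi(l/R)$. Then $\|f-\mathcal Sf\|_2\le R^{-s}|f|_s$. The operator $\mathcal S$ is convolution with the periodisation of $R^d\check\chi(R\,\cdot)$, where $\check\chi$ is the inverse Fourier transform of $\chi$. By Young's inequality, $\|\partial_i\mathcal Sf\|_q\le C_\chi R\|f\|_q$ for $q\in\{1,2\}$.

On an interval, a smooth function differs from its average by at most the integral of the modulus of its derivative. The operator $E_J$ is a product of $d$ commuting contractions, each averaging in one coordinate. A telescoping sum therefore gives $\|g-E_Jg\|_q\le J^{-1}\sum_i\|\partial_ig\|_q$ for smooth $g$.

Choose $R=J/(2dC_\chi)$. Then $\mathcal T=(\mathrm{Id}-E_J)\mathcal S$ has norm at most $1/2$ on $L_1$ and $L_2$, so $\mathcal R=\sum_{m\ge0}\mathcal T^m$ has norm at most $2$ on both. Since $(\mathrm{Id}-\mathcal T)f=E_Jf+(\mathrm{Id}-E_J)(f-\mathcal Sf)$, we obtain
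\[
\|f-\mathcal RE_Jf\|_2=\|\mathcal R(\mathrm{Id}-E_J)(f-\mathcal Sf)\|_2\le2R^{-s}|f|_s .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont} (Upper Bound)]
Let $f=f_X-f_Y$. It has mean zero, and $\|f\|_2\le|f|_s\le2r$. We first record that, for $p>2$ with $s_p>0$,
\begin{equation}\label{eq:GN}
\|f\|_p\lesssim\|f\|_2^{s_p/s}.
\end{equation}
Indeed, let $f_{[j]}$ be the part of $f$ with frequencies $2^j\le\|l\|_2<2^{j+1}$. The Cauchy--Schwarz inequality gives $\|f_{[j]}\|_\infty\lesssim2^{jd/2}\|f_{[j]}\|_2$. Hence $\|f_{[j]}\|_p\lesssim2^{j(s-s_p)}(\|f\|_2\wedge2^{-js})$, and summing over $j\ge0$ proves \eqref{eq:GN}.

In particular the class has bounded $L_p$-diameter, so we may assume that $N\ge200L$. Let $\Delta$ be the difference of the vectors of cell probabilities. The function $E_Jf$ equals $V\Delta_j$ on cell $j$. This map from vectors to step functions preserves the $L_1$-norm and multiplies the $L_2$-norm by $V^{1/2}$. Suppose that the type-II error exceeds $\beta$.

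\medskip\noindent\textbf{Non-interactive Method.}
By Lemma~\ref{lem:bin}, Proposition~\ref{prop:NI} and the choice of $J$, for $p\le2$,
\[
\|f\|_p^2\le\|f\|_2^2\lesssim\frac{J^dL+J^{3d/2}L^{1/2}}{N}+J^{-2s}\lesssim J^{-2s}.
\]
This is the claimed bound.

\medskip\noindent\textbf{Interactive Method.}
Put $x=(L/N)^{1/2}$ and $y=(K/N)^{s/(2s+d)}$. Then $(VK/N)^{1/2}+J^{-s}\lesssim y\lesssim x^{2s/(2s+d)}$. Apply $\mathcal R$ to the step functions of the two vectors in Proposition~\ref{prop:I}, and add the remainder from Lemma~\ref{lem:bin} to the second. This gives
\[
f=f_1+f_2,\qquad\|f_1\|_1\lesssim x,\qquad\|f_2\|_2\lesssim y .
\]
Every Fourier coefficient of $f_1$ is at most $\|f_1\|_1$ in modulus. Splitting the frequencies of $f$ at radius $R=x^{-2/(2s+d)}\ge1$, we get
\[
\|f\|_2\lesssim R^{d/2}x+y+R^{-s}\lesssim x^{2s/(2s+d)}.
\]
For $p>2$, the result now follows from \eqref{eq:GN}. For $p\le2$, note that $\|f_1\|_2\le\|f\|_2+\|f_2\|_2\lesssim x^{2s/(2s+d)}$. By H\"older's inequality,
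\[
\|f\|_p\le\|f_1\|_1^{2/p-1}\|f_1\|_2^{2-2/p}+\|f_2\|_2\lesssim x^{2s_p/(2s+d)}+y,
\]
which is the bound in part (ii).
\end{proof}

\end{document}
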